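\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\begin{document}

\title{Formula Size vs.~Tiling Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tiling number of a boolean function is the least number of monochromatic rectangles that partition its Karchmer--Wigderson matrix. It is a lower bound on De Morgan formula size, and it subsumes Khrapchenko's bound and many of its descendants. We determine how large it can be and show that it is far from tight. Every function of $n$ variables has tiling number $O(n2^{n/2})$, and for almost all functions this is optimal up to a factor $O(n)$. As a result, for almost all functions, and also for almost all monotone functions, formula size and even circuit size are nearly quadratic in the tiling number. We also prove a version of Nechiporuk's bound for tilings, which shows that the saving disappears when the truth table is made part of the input.
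\end{abstract}


\section{Introduction}
\label{sec:intro}

Let $f\colon\{0,1\}^n\to\{0,1\}$ be nonconstant. Call the elements of $A=f^{-1}(1)$ \emph{rows} and the elements of $B=f^{-1}(0)$ \emph{columns}. We compare the following measures of $f$.
\begin{itemize}
\item[(i)] The \emph{formula size} $L(f)$ and the \emph{depth} $D(f)$ are the least number of leaves and the least depth of a De Morgan formula for $f$ (binary AND and OR gates, with literals at the leaves).
\item[(ii)] The \emph{circuit size} $C(f)$ is the least number of gates in a circuit for $f$, with all two-input gates allowed.
\item[(iii)] A \emph{tile} is a rectangle $X\times Y\subseteq A\times B$ together with a literal, its \emph{label}, that is true on all of $X$ and false on all of $Y$. A \emph{tiling} is a partition of $A\times B$ into tiles. The \emph{tiling number} $\chi(f)$ is the least number of tiles in a tiling. For monotone $f$ we write $\chi_+(f)$ for the same minimum when only unnegated labels are allowed, so $\chi(f)\le\chi_+(f)$.
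\end{itemize}
The tiling number is also called the \emph{rectangle bound} or the \emph{partition number}. Logarithms are base $2$ throughout.

In the Karchmer--Wigderson game for $f$, Alice holds a row, Bob holds a column, and they must name a coordinate in which their strings differ. Formulas for $f$ correspond exactly to deterministic protocols for this game \cite{KW}. Tilings correspond to unambiguous nondeterministic protocols, in which every pair of inputs has exactly one valid certificate. The known relationships are
\begin{equation}
\label{eq:known}
\chi(f)~\le~L(f)~\le~2^{D(f)}~\le~\chi(f)^{O(\log\chi(f))}.
\end{equation}
The first inequality is due to Rychkov \cite{Ryc} (see also \cite{Raz}), and the last follows from the protocol of Aho, Ullman, and Yannakakis \cite{AUY}.

Many lower bounds on formula size are really lower bounds on $\chi$. These include Khrapchenko's bound \cite{Khr}, the linear programming bound \cite{KKN}, the quantum adversary bound \cite{LLS}, and Lee's rank bound \cite{Lee}. None of them can exceed $O(n^2)$ (see \cite{KKN,HJKP}), whereas $\chi$ itself has no such limitation, by \eqref{eq:known}. This raises two basic questions. How large can $\chi$ be? How much is lost in passing from formulas to tilings? (See \cite{Juk} for background, where it is asked whether $L\le\chi^{O(1)}$.) The inequalities \eqref{eq:known} only place the largest tiling number of an $n$-variable function between $2^{\Omega(\sqrt n)}$ and roughly $2^n$. We are not aware of any earlier family of functions for which the ratio $L/\chi$ was shown to be unbounded.

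We answer the first question up to a factor $O(n)$. We answer the second for almost all functions: the loss is quadratic.

\begin{theorem}
\label{thm:upper}
Every nonconstant $f\colon\{0,1\}^n\to\{0,1\}$ has $\chi(f)\le n2^{\lceil n/2\rceil}$. If $f$ is monotone then also $\chi_+(f)\le n2^{\lceil n/2\rceil}$.
\end{theorem}

\begin{theorem}
\label{thm:main}
Let $\mathcal{F}$ be either the set of all $n$-variable functions, with $K=2^n$, or the set of all monotone $n$-variable functions, with $K=\binom{n}{\lfloor n/2\rfloor}$. All but a $o(1)$ fraction of the functions $f\in\mathcal{F}$ satisfy the following.
\begin{itemize}
\item[(1)] $(2-o(1))\sqrt{K}\le\chi(f)\le n2^{\lceil n/2\rceil}$.
\item[(2)] $L(f)=\chi(f)^{2\pm o(1)}$ and $C(f)=\chi(f)^{2\pm o(1)}$.
\item[(3)] $D(f)=(2\pm o(1))\log\chi(f)$.
\end{itemize}
\end{theorem}

Thus, for a typical function, no argument that goes through tilings can prove much more than the square root of the true formula size. Any bound of the form $L=O(\chi^c)$ must have $c\ge 2$.

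We do not decide whether some constant $c$ works. There are two obstacles to a larger separation, both recorded in Observation~\ref{obs:limits}. There are too few functions with small tilings for a counting argument to give an exponent above $2$. Moreover, a superpolynomial gap would imply that some problem in ${\rm NC}^2$ has no polynomial-size formulas.

The functions in Theorem~\ref{thm:main} are not explicit. The usual way to make a counting bound explicit, due to Nechiporuk \cite{Nec} and Andreev \cite{And}, is to supply the truth table of a hard function as part of the input. Our last result shows that the saving in Theorem~\ref{thm:upper} does not survive this step, because Nechiporuk's method applies to tilings as well. A \emph{subfunction of $f$ on $S$} is a function obtained by fixing all variables outside the set $S$.

\begin{theorem}
\label{thm:sub}
Let $S$ be a set of $k$ variables. If $f$ has a tiling in which exactly $s$ tiles are labeled by literals of variables in $S$, then $f$ has at most $2^{k(s+1)}$ distinct nonconstant subfunctions on $S$.
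\end{theorem}

For two-party functions, as opposed to Karchmer--Wigderson games, the gap between protocols and partitions is well understood. Kushilevitz, Linial, and Ostrovsky \cite{KLO} showed that deterministic communication can be almost twice the log of the partition number. G\"o\"os, Pitassi, and Watson \cite{GPW} obtained a power close to $1.5$, and Ambainis, Kokainis, and Kothari \cite{AKK} a power close to $2$. By the standard device of introducing one variable per rectangle \cite{Raz,Gal}, these results separate \emph{monotone} formula size from $\chi_+$ for partial functions. They give no lower bound for formulas with negations. Ueno \cite{Uen} introduced a formula lower bound that is not limited by the rectangle bound.

The work closest to Theorem~\ref{thm:upper} is a recent theorem of Nir \cite{Nir}. He showed that every monotone function has a linear secret-sharing scheme with at most $2^{\lceil n/2\rceil-1}+1$ field elements per share, and hence a monotone span program of size $O(n2^{n/2})$. G\'al \cite{Gal} showed that span programs correspond to an algebraic relaxation of tilings, in which the pieces are rank-one matrices that may overlap and cancel. The monotone case of Theorem~\ref{thm:upper} can therefore be viewed as a cancellation-free strengthening of Nir's bound on span program size, and its consequences for secret sharing are already in his paper. A small span program does not in general give a small tiling: parity has span programs of size $O(n)$, but its tiling number is at least $n^2$ by Khrapchenko's argument.


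\section{All Functions}
\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. The case $n=1$ is trivial, so assume $n\ge 2$. Let $k=\lfloor n/2\rfloor$ and $m=\lceil n/2\rceil$, and write each $z\in\{0,1\}^n$ as $(z',z'')$ with $z'\in\{0,1\}^k$ and $z''\in\{0,1\}^m$.

A row $x$ and a column $y$ differ in at least one of the two halves, and a difference in a given half can be located by revealing one player's half. This gives a small cover of $A\times B$, but a pair that differs in both halves is covered twice. We break the tie using the value of $f$ on the hybrid string $(y',x'')$. The useful feature of this value is that it can be checked from either certificate: Alice can compute it from $y'$, and Bob can compute it from $x''$.

We treat the two claims of the theorem together. For strings $p,q$ of equal length, define $\delta(p,q)$ as follows. In the general case it is the least $i$ with $p_i\ne q_i$. In the monotone case it is the least $i$ with $p_i=1$ and $q_i=0$. If there is no such $i$, then $\delta(p,q)$ is undefined.

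\begin{lemma}
\label{lem:hybrid}
Let $x\in A$ and $y\in B$. If $f(y',x'')=0$ then $\delta(x',y')$ is defined. If $f(y',x'')=1$ then $\delta(x'',y'')$ is defined.
\end{lemma}

\begin{proof}
Suppose $\delta(x',y')$ is undefined. In the general case $x'=y'$, and in the monotone case $x'\le y'$ coordinatewise. Either way $f(y',x'')\ge f(x',x'')=1$. Likewise, if $\delta(x'',y'')$ is undefined then $f(y',x'')\le f(y',y'')=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $u\in\{0,1\}^k$ and $i\in\{1,\ldots,k\}$, define
\[
P_{u,i}~=~\bigl\{x\in A:f(u,x'')=0\text{ and }\delta(x',u)=i\bigr\}\times\bigl\{y\in B:y'=u\bigr\}.
\]
For $v\in\{0,1\}^m$ and $j\in\{1,\ldots,m\}$, define
\[
Q_{v,j}~=~\bigl\{x\in A:x''=v\bigr\}\times\bigl\{y\in B:f(y',v)=1\text{ and }\delta(v,y'')=j\bigr\}.
\]
There are $k2^k+m2^m\le n2^{\lceil n/2\rceil}$ of these rectangles. We check that the nonempty ones form a tiling.

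\emph{Labels:} Every column of $P_{u,i}$ has $y_i=u_i$, and every row has $x_i\ne u_i$. So one of the two literals of variable $i$ is a valid label. Every row of $Q_{v,j}$ has $x_{k+j}=v_j$, and every column has $y_{k+j}\ne v_j$. So one of the two literals of variable $k+j$ is a valid label. In the monotone case, the definition of $\delta$ ensures that in each nonempty rectangle this variable is $1$ on the rows and $0$ on the columns, so the label is unnegated.

\emph{Partition:} Fix $(x,y)\in A\times B$. By definition,
\begin{align*}
(x,y)\in P_{u,i}&\quad\text{iff}\quad f(y',x'')=0,~~u=y',~~\text{and}~~i=\delta(x',y'),\\
(x,y)\in Q_{v,j}&\quad\text{iff}\quad f(y',x'')=1,~~v=x'',~~\text{and}~~j=\delta(x'',y'').
\end{align*}
If $f(y',x'')=0$, then $(x,y)$ lies in no $Q_{v,j}$, and by Lemma~\ref{lem:hybrid} it lies in exactly one $P_{u,i}$. If $f(y',x'')=1$, then it lies in no $P_{u,i}$, and by Lemma~\ref{lem:hybrid} it lies in exactly one $Q_{v,j}$.
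\end{proof}

One may wonder where so few tiles keep the $2^n$ bits of the truth table. Two disjoint rectangles must have disjoint row sets or disjoint column sets. The tiles $P_{u,i}$ and $Q_{v,j}$ have disjoint row sets when $f(u,v)=1$, and disjoint column sets when $f(u,v)=0$. So a tiling can store information in its \emph{pairs} of tiles, whereas a formula stores only $O(\log n)$ bits per leaf.


\section{Almost All Functions}
\label{sec:almost}

In this section we prove Theorem~\ref{thm:main}.


\subsection{A Lemma}
\label{sec:almost:lemma}

To count the functions that have small tilings, we use the standard passage from tilings to span programs \cite{Gal}. We include the proof in the form we need. Given literals $\ell_1,\ldots,\ell_s$, say that an input $z$ \emph{allows} a vector $p\in\mathbb{F}_2^s$ if $\ell_t(z)=1$ for every $t$ with $p_t=1$.

\begin{lemma}
\label{lem:affine}
If $\chi(f)\le s$, then there are literals $\ell_1,\ldots,\ell_s$ and an affine subspace $H\subseteq\mathbb{F}_2^s$ such that for every $z$, we have $f(z)=1$ iff $z$ allows some vector of $H$.
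\end{lemma}

\begin{proof}
Take a tiling $X_1\times Y_1,\ldots,X_s\times Y_s$ with labels $\ell_1,\ldots,\ell_s$, padding if necessary with arbitrarily labeled copies of $\emptyset\times\emptyset$. For a row $x$, let $p^x\in\mathbb{F}_2^s$ be the indicator vector of $\{t:x\in X_t\}$. For a column $y$, let $q^y$ be the indicator vector of $\{t:y\in Y_t\}$. Each pair $(x,y)$ lies in exactly one tile, so $\langle p^x,q^y\rangle=1$. Let $H$ be the affine hull of the vectors $p^x$. Then $\langle p,q^y\rangle=1$ for every $p\in H$ and every column $y$.

If $f(z)=1$, then $z$ allows $p^z\in H$, because labels are true on the rows of their tiles. Now suppose $f(z)=0$, and let $p\in H$. Since $\langle p,q^z\rangle=1$, there is a $t$ with $p_t=1$ and $z\in Y_t$. Then $\ell_t(z)=0$, so $z$ does not allow $p$.
\end{proof}

Only the first of the next two consequences is needed for Theorem~\ref{thm:main}.

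\begin{observation}
\label{obs:limits}
The following hold.
\begin{itemize}
\item[(1)] At most $2^{s^2/4}(8n)^s$ functions of $n$ variables have $\chi(f)\le s$.
\item[(2)] If solvability of linear systems over $\mathbb{F}_2$ can be decided by polynomial-size De Morgan formulas, then $L(f)\le\chi(f)^{O(1)}$ for all $f$.
\end{itemize}
\end{observation}

\begin{proof}
For (1), by Lemma~\ref{lem:affine} it suffices to count the choices of literals and of $H$. There are $(2n)^s$ choices of literals. Counting reduced row echelon forms shows that $\mathbb{F}_2^s$ has at most $\binom{s}{d}2^{d(s-d)}\le\binom{s}{d}2^{s^2/4}$ linear subspaces of dimension $d$. Summing over $d$ and choosing a translate gives at most $4^s2^{s^2/4}$ choices of $H$.

For (2), let $s=\chi(f)$ and write $H=\{p:Mp=b\}$ with $M$ an $s\times s$ matrix. Let $M_z$ be obtained by multiplying column $t$ of $M$ by $\ell_t(z)$, for each $t$. By Lemma~\ref{lem:affine}, $f(z)=1$ iff the system $M_zp=b$ is solvable. Every entry of this system is a constant or a literal, so substituting these into a formula for solvability gives a formula for $f$.
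\end{proof}


\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:almost:proof}

In both cases $|\mathcal{F}|\ge 2^K$. For monotone functions this holds because every assignment of values to the middle layer of the cube extends to a monotone function. We may therefore discard any $o(2^K)$ functions, starting with the two constants. Also note that $2^n/(n+1)\le K\le 2^n$.

\medskip\noindent\emph{Tilings:} Let $\lambda=\log(8n)$ and $s=\lfloor 2\sqrt{K}-2\lambda\rfloor$, which is positive for large $n$. By Observation~\ref{obs:limits}(1), the log of the number of functions with $\chi(f)\le s$ is at most
\[
s^2/4+s\lambda~=~(s/2+\lambda)^2-\lambda^2~\le~K-\lambda^2.
\]
Discard these functions. The remaining ones have $\chi(f)\ge(2-o(1))\sqrt{K}$. Together with Theorem~\ref{thm:upper}, this proves part (1). In particular,
\begin{equation}
\label{eq:chi}
\log\chi(f)~=~n/2\pm O(\log n).
\end{equation}

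\medskip\noindent\emph{Formulas and circuits:} We use the classical counting arguments of Riordan and Shannon \cite{RS} and Shannon \cite{Sha}. A formula with $j$ leaves is specified by one of at most $4^{j-1}$ trees, one of $2^{j-1}$ choices of gates, and one of $(2n)^j$ choices of literals. Hence at most $(16n)^t$ functions have $L(f)\le t$. For $t=\lfloor(K-n)/\log(16n)\rfloor$ this is at most $2^{K-n}$, and we discard these functions.

Similarly, at most $(t+n)\bigl(16(t+n)^2\bigr)^t$ functions have $C(f)\le t$. For $t=\lfloor K/(4n)\rfloor$ and large $n$ we have $t+n\le 2^n$. The log of this count is then at most $n+t(2n+4)\le(1/2+o(1))K$, so we discard these functions too. Every remaining function satisfies
\begin{equation}
\label{eq:counting}
L(f)~\ge~(1-o(1))\frac{K}{\log n}\qquad\text{and}\qquad C(f)~\ge~\frac{K}{4n}.
\end{equation}

\medskip\noindent\emph{Comparison:} The disjunctive normal form gives $C(f)\le L(f)\le n2^n$ and $D(f)\le n+\lceil\log n\rceil$, and always $D(f)\ge\log L(f)$. With \eqref{eq:counting}, this shows that each of $\log L(f)$, $\log C(f)$, and $D(f)$ equals $n\pm O(\log n)$. Comparing with \eqref{eq:chi} proves parts (2) and (3).\qed

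\medskip
The $o(1)$ terms in part (2) hide only polylogarithmic factors. For example, when $K=2^n$, Theorem~\ref{thm:upper} gives $K\ge\chi^2/(2n^2)$, where $\chi=\chi(f)$. By \eqref{eq:chi} and \eqref{eq:counting}, almost all functions then have
\[
L(f)~=~\Omega\!\left(\frac{\chi^2}{\log^2\chi\cdot\log\log\chi}\right)\qquad\text{and}\qquad C(f)~=~\Omega\!\left(\frac{\chi^2}{\log^3\chi}\right).
\]


\section{Subfunctions}
\label{sec:sub}

In this section we prove Theorem~\ref{thm:sub}. Nechiporuk's proof for formulas bounds the number of subfunctions by the number of small formulas. Doing the same with Observation~\ref{obs:limits}(1) would put $s^2$ in the exponent, and Theorem~\ref{thm:upper} shows that this count cannot be improved much. We use instead that the tilings of the subfunctions are all restrictions of one common tiling. We show that a subfunction is determined by how many of its rows lie in each tile, in the spirit of Chow's theorem on threshold functions \cite{Chow}.

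\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Write inputs as $(z,\rho)$, where $z$ assigns the variables in $S$ and $\rho$ assigns the rest. Let $f_\rho(z)=f(z,\rho)$, and consider only those $\rho$ for which $f_\rho$ is nonconstant. Let $A_\rho$ and $B_\rho$ be the sets of rows and columns of the form $(z,\rho)$. Both are nonempty and have fewer than $2^k$ elements.

Let $X_1\times Y_1,\ldots,X_s\times Y_s$ be the tiles whose labels are on $S$. Define the \emph{profile} of $\rho$ to be
\[
\bigl(|A_\rho|,~|X_1\cap A_\rho|,~\ldots,~|X_s\cap A_\rho|\bigr)~\in~\{0,\ldots,2^k-1\}^{s+1}.
\]
There are at most $2^{k(s+1)}$ profiles, so it suffices to show that the profile of $\rho$ determines $f_\rho$.

Since the tiles are disjoint, the fraction of $A_\rho\times B_\sigma$ covered by these $s$ tiles is exactly
\[
\varphi(\rho,\sigma)~=~\sum_{t=1}^s\frac{|X_t\cap A_\rho|}{|A_\rho|}\cdot\frac{|Y_t\cap B_\sigma|}{|B_\sigma|}.
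\]
This depends on $\rho$ only through its profile. We also have $\varphi(\sigma,\sigma)=1$, because a row in $A_\sigma$ and a column in $B_\sigma$ agree outside $S$, so the tile containing them has its label on $S$.

Now suppose $\rho$ and $\sigma$ have the same profile. Then $\varphi(\rho,\sigma)=\varphi(\sigma,\sigma)=1$, so every row in $A_\rho$ differs from every column in $B_\sigma$ somewhere in $S$. In other words, there is no $z$ with $f_\rho(z)=1$ and $f_\sigma(z)=0$. Exchanging the roles of $\rho$ and $\sigma$ gives $f_\rho=f_\sigma$.
\end{proof}

As an example, consider the multiplexer, which takes a $k$-bit address and a $2^k$-bit table and outputs the addressed entry. For each fixed nonconstant table, Theorem~\ref{thm:upper} gives a tiling with at most $k2^{\lceil k/2\rceil}$ tiles, all labeled by address variables. On the other hand, the multiplexer has $2^{2^k}-2\ge 2^{2^k-1}$ nonconstant subfunctions on the address variables. By Theorem~\ref{thm:sub}, every tiling of the multiplexer has at least $2^k/k-2$ tiles labeled by address variables, however many tiles are labeled by table variables.


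\section{Open Questions}
\label{sec:open}

Is $L(f)\le\chi(f)^{O(1)}$ for all $f$? Theorem~\ref{thm:main} rules out every exponent below $2$. By Observation~\ref{obs:limits}(2), an unconditional negative answer would require a superpolynomial formula lower bound for solving linear systems. Does a negative answer follow from a standard complexity assumption?

For circuits a polynomial bound does hold, by Lemma~\ref{lem:affine} and Gaussian elimination. Is $C(f)\le\chi(f)^{2+o(1)}$ for all $f$? By Theorem~\ref{thm:main} this would be optimal.

The largest tiling number of an $n$-variable function is between $\Omega(2^{n/2})$ and $O(n2^{n/2})$. What is its exact order of growth?

Is there an explicit function with a polynomial gap between $L$ and $\chi$? Andreev's function has formula size $n^{3-o(1)}$ by H\aa stad's shrinkage theorem \cite{Has}, whose proof relies on the tree structure of formulas. We do not know whether its tiling number is $n^{2+\Omega(1)}$. If it is, then arguments about tilings alone can pass the quadratic barrier. If it is not, then Andreev's function exhibits such a gap.


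\begin{thebibliography}{HJKP10}

\bibitem[AUY83]{AUY}
A.~Aho, J.~Ullman, and M.~Yannakakis.
On notions of information transfer in VLSI circuits.
In \emph{Proc.\ 15th STOC}, 1983.

\bibitem[AKK16]{AKK}
A.~Ambainis, M.~Kokainis, and R.~Kothari.
Nearly optimal separations between communication (or query) complexity and partitions.
In \emph{Proc.\ 31st CCC}, 2016.

\bibitem[And87]{And}
A.~Andreev.
On a method for obtaining more than quadratic effective lower bounds for the complexity of $\pi$-schemes.
\emph{Moscow University Mathematics Bulletin}, 42, 1987.

\bibitem[Cho61]{Chow}
C.~K.~Chow.
On the characterization of threshold functions.
In \emph{Proc.\ 2nd Symposium on Switching Circuit Theory and Logical Design}, 1961.

\bibitem[G\'al01]{Gal}
A.~G\'al.
A characterization of span program size and improved lower bounds for monotone span programs.
\emph{Computational Complexity}, 10, 2001.

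\bibitem[GPW18]{GPW}
M.~G\"o\"os, T.~Pitassi, and T.~Watson.
Deterministic communication vs.\ partition number.
\emph{SIAM Journal on Computing}, 47, 2018.

\bibitem[H{\aa}s98]{Has}
J.~H\aa stad.
The shrinkage exponent of De Morgan formulas is 2.
\emph{SIAM Journal on Computing}, 27, 1998.

\bibitem[HJKP10]{HJKP}
P.~Hrube\v{s}, S.~Jukna, A.~Kulikov, and P.~Pudl\'ak.
On convex complexity measures.
\emph{Theoretical Computer Science}, 411, 2010.

\bibitem[Juk12]{Juk}
S.~Jukna.
\emph{Boolean Function Complexity: Advances and Frontiers}.
Springer, 2012.

\bibitem[KKN95]{KKN}
M.~Karchmer, E.~Kushilevitz, and N.~Nisan.
Fractional covers and communication complexity.
\emph{SIAM Journal on Discrete Mathematics}, 8, 1995.

\bibitem[KW90]{KW}
M.~Karchmer and A.~Wigderson.
Monotone circuits for connectivity require super-logarithmic depth.
\emph{SIAM Journal on Discrete Mathematics}, 3, 1990.

\bibitem[Khr71]{Khr}
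V.~Khrapchenko.
A method of determining lower bounds for the complexity of $\pi$-schemes.
\emph{Matematicheskie Zametki}, 10, 1971. In Russian.

\bibitem[KLO99]{KLO}
E.~Kushilevitz, N.~Linial, and R.~Ostrovsky.
The linear-array conjecture in communication complexity is false.
\emph{Combinatorica}, 19, 1999.

\bibitem[LLS06]{LLS}
S.~Laplante, T.~Lee, and M.~Szegedy.
The quantum adversary method and classical formula size lower bounds.
\emph{Computational Complexity}, 15, 2006.

\bibitem[Lee07]{Lee}
T.~Lee.
A new rank technique for formula size lower bounds.
In \emph{Proc.\ 24th STACS}, 2007.

\bibitem[Nec66]{Nec}
E.~Nechiporuk.
On a Boolean function.
\emph{Soviet Mathematics Doklady}, 7, 1966.

\bibitem[Nir26]{Nir}
O.~Nir.
Resolving the worst-case complexity of linear secret sharing.
ECCC Report TR26-146, and Cryptology ePrint Archive, Paper 2026/1667, 2026.

\bibitem[Raz90]{Raz}
A.~Razborov.
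Applications of matrix methods to the theory of lower bounds in computational complexity.
\emph{Combinatorica}, 10, 1990.

\bibitem[RS42]{RS}
J.~Riordan and C.~Shannon.
The number of two-terminal series-parallel networks.
\emph{Journal of Mathematics and Physics}, 21, 1942.

\bibitem[Ryc85]{Ryc}
K.~Rychkov.
A modification of Khrapchenko's method and its application to bounds on the complexity of $\pi$-schemes for code functions.
\emph{Metody Diskretnogo Analiza}, 42, 1985. In Russian.

\bibitem[Sha49]{Sha}
C.~Shannon.
The synthesis of two-terminal switching circuits.
\emph{Bell System Technical Journal}, 28, 1949.

\bibitem[Uen10]{Uen}
K.~Ueno.
Breaking the rectangle bound barrier against formula size lower bounds.
In \emph{Proc.\ 35th MFCS}, 2010.

\end{thebibliography}

\end{document}
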